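\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cp}{\mathrm{CP}}
\newcommand{\cub}{C_{ub}(G)}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\vnt}{\mathbin{\overline\otimes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

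\begin{document}
\title{Exact and Morita compatible coaction functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact and Morita compatible crossed-product functors of an arbitrary locally compact group $G$ are determined. Each is obtained by tensoring with a single unital $G$-algebra and taking the full crossed product, and the minimal one comes from the bounded uniformly continuous functions on $G$. On maximal coactions, exact and Morita compatible coaction functors have the same description. It follows that the minimal functor is induced by a large ideal of the Fourier-Stieltjes algebra if and only if $G$ is exact. A finitely generated group is constructed for which the group algebra of the minimal functor is not the reduced one. For this group the smallest exact crossed-product functor is not Morita compatible.
\end{abstract}
\maketitle

\section{Introduction}

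In \cite{bgw}, Baum, Guentner, and Willett reformulate the Baum-Connes conjecture for a locally compact group $G$ by means of the minimal exact and Morita compatible crossed-product functor, which we denote by $\EE$. It is obtained as a greatest lower bound, and the construction says little about what it is.

In \cite{klq}, Kaliszewski, Landstad, and Quigg develop a parallel theory for coactions. Their main result \cite[Theorem~4.22]{klq} produces, again as a greatest lower bound, a minimal exact and Morita compatible coaction functor $\tau_{\min}$. They ask whether $\EE$ is the full crossed product followed by $\tau_{\min}$, and which other crossed-product functors factor through coaction functors \cite[Question~4.25]{klq}. Their principal open problem is whether the minimal functors come from a large ideal of the Fourier-Stieltjes algebra $B(G)$ (see \cite[Question~6.22]{klq}).

There is one standard source of exact and Morita compatible functors. Given an action of $G$ on a unital $C^*$-algebra $D$, one completes $C_c(G,A)$ inside
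\[
(A\omax D)\rtimes G.
\]
This \emph{tensor functor} $\mu_D$ was introduced in \cite{bgw}, and a coaction counterpart appears in \cite{klqD}. Buss, Echterhoff, and Willett ask in \cite[Question~9.4]{bew} whether $D=\cub$ gives the minimal exact correspondence functor. Kranz and Siebenand \cite{ks} proved that it does when $G$ is discrete. Together with \cite[Corollary~8.13]{bew} this identifies $\EE$ for countable groups acting on separable algebras. Theirs is the closest earlier result that we know.

In \cite{bewmin} it was stated that the smallest exact crossed-product functor is always Morita compatible, so that $C^*_\EE(G):=\C\rtimes_\EE G$ is always $C^*_r(G)$. The erratum \cite{bewerr} reports a gap in the proof and leaves both statements open.

In this paper we replace the existence theorem by a classification, and use it to settle these questions. For every locally compact group $G$, and with no separability assumptions, we prove the following.
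\begin{enumerate}
\item \emph{Every} exact and Morita compatible crossed-product functor is a tensor functor, and $\EE=\mu_{\cub}$.
\item These functors are precisely the compositions of the full crossed product with the exact and Morita compatible coaction functors, and they determine the latter on all maximal coactions. In this correspondence $\EE$ comes from $\tau_{\min}$.
\item $\EE$ is induced by a large ideal if and only if $G$ is exact, and likewise for $\tau_{\min}$.
\end{enumerate}
We also construct a finitely generated group with $C^*_\EE(G)\ne C^*_r(G)$. Thus both statements left open in \cite{bewerr} are false.

After the preliminaries, in Section~\ref{tensor} we describe the representations of tensor functors and give a formula for their greatest lower bounds.

Section~\ref{actions} contains the main argument. Its central step, Proposition~\ref{key}, shows that an exact functor cannot distinguish normal from non-normal maps into the commutant of a stabilized covariant representation. From this we obtain (1) in Theorems~\ref{minimal} and~\ref{classify}.

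In Section~\ref{coactions} we pass to coactions and prove (2) in Theorem~\ref{main}. There we also show that, on dual coactions, Morita compatibility can be omitted from the definition of $\tau_{\min}$.

In Section~\ref{large} we prove (3), as part of Theorem~\ref{large thm}, and in Section~\ref{group} we give the example. We close that section with some questions. In particular, we do not determine $\tau_{\min}$ on coactions that are neither maximal nor normal.

Finally, Appendix~\ref{cancel} contains the small cancellation theory needed for the example.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a locally compact group. We abbreviate ``unital completely positive'' to \emph{ucp}. A \emph{$G$-von Neumann algebra} is a von Neumann algebra $N$ with a point-weak* continuous action $\gamma$. We write $N_c$ for the $C^*$-algebra of elements with norm-continuous orbit maps. It contains
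\[
\phi*x:=\int_G\phi(s)\gamma_s(x)\,ds\qquad\text{for }\phi\in C_c(G),\ x\in N,
\]
and so is weak* dense in $N$. For left translation on $L^\infty(G)$ we have $L^\infty(G)_c=\cub$.

\subsection*{Crossed-product functors}
A \emph{crossed-product functor} $\mu$ assigns to each action $(A,\alpha)$ a $C^*$-norm $\|\cdot\|_\mu$ on $C_c(G,A)$, between the reduced and full norms, so that equivariant homomorphisms induce contractions. The completion is $A\rtimes_\mu G$, and an undecorated $\rtimes$ means the full crossed product. Functors are ordered by their norms, and are \emph{exact} if they preserve short exact sequences. The group $G$ is \emph{exact} if the reduced functor is.

A covariant representation $(\pi,u)$, possibly degenerate, is \emph{$\mu$-continuous} if $\pi\times u$ factors through $A\rtimes_\mu G$. We always regard the commutant $\pi(A)'$ as a $G$-von Neumann algebra under $\ad u$.

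Put $\HH_G=L^2(G)\otimes\ell^2(\mathbb N)$ and $\KK_G=\KK(\HH_G)$. We write $\lambda$ both for the regular representation and for its multiple on $\HH_G$, and give $A\otimes\KK_G$ the action $\alpha\otimes\ad\lambda$. As in \cite{bgw}, $\mu$ is \emph{Morita compatible} if the untwisting isomorphism
\begin{equation}\label{untwist}
(A\otimes\KK_G)\rtimes G\cong(A\rtimes G)\otimes\KK_G
\end{equation}
descends to $\mu$-crossed products. This isomorphism matches $(\pi\otimes\id)\times(u\otimes\lambda)$ with $(\pi\times u)\otimes\id$. So Morita compatibility means that both of the following hold:
\begin{itemize}
\item[(M1)] if $(\pi,u)$ is $\mu$-continuous then so is $(\pi\otimes\id,u\otimes\lambda)$;
\item[(M2)] if $(\pi\otimes\id,u\otimes\lambda)$ is $\mu$-continuous then so is $(\pi,u)$.
\end{itemize}

\subsection*{Completely positive maps}
Let $(B,\beta)$ be an action and $u$ a unitary representation of $G$ on $H$. Suppose that $\psi:B\to\BB(H)$ is a completely positive contraction, equivariant for $\ad u$, with minimal Stinespring dilation $\psi=V^*\rho(\cdot)V$. The formula
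\[
v_s\rho(b)V\xi=\rho(\beta_s(b))Vu_s\xi
\]
gives a covariant representation $(\rho,v)$ with $v_sV=Vu_s$. We call $(\rho,v,V)$ the \emph{covariant dilation} of $\psi$. The same construction applies to a normal equivariant ucp map on a $G$-von Neumann algebra, and then $\rho$ is normal.

The next two lemmas are standard in substance.

\begin{lem}\label{extend}
Let $A\subset B$ be an equivariant inclusion, and let $(\pi,u)$ be a nondegenerate covariant representation of $A$ on $H$. The following are equivalent:
\begin{enumerate}
\item $\|\pi\times u(F)\|\le\|F\|_{B\rtimes G}$ for all $F\in C_c(G,A)$.
\item There are a nondegenerate covariant representation $(\rho,v)$ of $B$ and an isometry $V$ with $\rho(a)V=V\pi(a)$ and $v_sV=Vu_s$ for all $a\in A$, $s\in G$.
\item $\pi$ extends to an equivariant completely positive contraction $B\to\BB(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (1), $\pi\times u$ is a representation of a $C^*$-subalgebra of $B\rtimes G$. It is therefore contained, via an isometry $V$, in the restriction of a nondegenerate representation $\rho\times v$ of $B\rtimes G$. The identities in (2) hold on the vectors $\pi\times u(F)\xi$, which span a dense subspace. Given (2), the map $V^*\rho(\cdot)V$ satisfies (3). Given (3), the covariant dilation satisfies $\pi\times u(F)=V^*(\rho\times v)(F)V$, which gives (1).
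\end{proof}

We write $\omega_{\xi,\eta}$ for the functional $x\mapsto\ip{x\xi}{\eta}$.

\begin{lem}\label{vectors}
Let $M$ be a von Neumann algebra on $L$, let $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$ be vectors in $L$, and put
\[
\Delta=\sum_{j,k}\bigl\|(\omega_{\xi_j,\xi_k}-\omega_{\eta_j,\eta_k})|_M\bigr\|.
\]
Then there is a contraction $y\in M'$ such that $\|y\xi_j-\eta_j\|^2\le\Delta$ and $\|y^*\eta_j-\xi_j\|^2\le\Delta$ for all $j$.
\end{lem}

\begin{proof}
The algebra $R=M\otimes M_n$ on $L^n$ has commutant $M'\otimes1$. The vectors $\xi=(\xi_j)$ and $\eta=(\eta_j)$ define positive functionals on $R$ at distance at most $\Delta$. Their representing vectors $\xi_0,\eta_0$ in the positive cone of the standard form $L^2(R)$ satisfy $\|\xi_0-\eta_0\|^2\le\Delta$ \cite[Lemma~2.10]{haa}. By uniqueness of the GNS construction there are $R$-linear partial isometries $S,T:L^n\to L^2(R)$ with
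\[
S\xi=\xi_0,\quad S^*\xi_0=\xi,\quad T\eta=\eta_0,\quad T^*\eta_0=\eta.
\]
Write $T^*S=y\otimes1$. Then $T^*S\xi-\eta=T^*(\xi_0-\eta_0)$ and $S^*T\eta-\xi=S^*(\eta_0-\xi_0)$.
\end{proof}

\section{Tensor functors}\label{tensor}

By a \emph{unital $G$-algebra} we mean a nonzero unital $C^*$-algebra with an action of $G$.

\begin{defn}[\cite{bgw}]
The \emph{tensor functor} $\mu_D$ of a unital $G$-algebra $D$ is the crossed-product functor whose norm on $C_c(G,A)$ is inherited from $(A\omax D)\rtimes G$ via $a\mapsto a\otimes1$.
\end{defn}

\begin{lem}\label{criterion}
A nondegenerate covariant representation $(\pi,u)$ of $(A,\alpha)$ is $\mu_D$-continuous if and only if there is an equivariant ucp map $D\to\pi(A)'$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{extend} to $A\subset A\omax D$. If $\psi:D\to\pi(A)'$ is an equivariant ucp map, then $a\otimes d\mapsto\pi(a)\psi(d)$ is an extension as in (3) of that lemma. Conversely, given $(\rho,v,V)$ as in (2), let $\rho_D$ be the representation of $D$ determined by $\rho$. Then $V^*\rho_D(\cdot)V$ is an equivariant ucp map whose range commutes with $\pi(A)$.
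\end{proof}

The following is known \cite[Lemma~5.4]{bgw}, \cite[Corollary~4.20]{bew}.

\begin{cor}\label{tensor exact}
$\mu_D$ is exact and Morita compatible.
\end{cor}

\begin{proof}
By Lemma~\ref{criterion}, $\mu_D$-continuity depends only upon the commutant. Let $I$ be an invariant ideal of $A$. The commutant does not change when a nondegenerate covariant representation of $I$ is extended to $A$, so $I\rtimes_{\mu_D}G\to A\rtimes_{\mu_D}G$ is injective. It does not change when a representation that kills $I$ is regarded as one of $A/I$, which gives exactness in the middle. Finally, the commutant of $\pi\otimes\id$ is $\pi(A)'\otimes1$, which gives (M1) and (M2).
\end{proof}

\begin{prop}\label{glb}
Let $\{D_j\}$ be a nonempty set of unital $G$-algebras. Let $D$ be the universal unital $C^*$-algebra generated by the ranges of ucp maps $D_j\to D$, with the action that makes these maps equivariant. Then $\mu_D$ is the greatest lower bound of $\{\mu_{D_j}\}$ among all crossed-product functors.
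\end{prop}

\begin{proof}
A family of equivariant ucp maps $D_j\to\pi(A)'$ induces an equivariant unital homomorphism on $D$. Conversely, an equivariant ucp map on $D$ gives such a family. So by Lemma~\ref{criterion} a representation is $\mu_D$-continuous if and only if it is $\mu_{D_j}$-continuous for every $j$.
\end{proof}

\section{Exact crossed-product functors}\label{actions}

Exactness enters only through the following lemma. Its proof adapts the algebra of strong* convergent nets used in \cite[Section~3]{bewmin}, allowing the algebra and the Hilbert space to vary along the net.

\begin{lem}\label{approx}
Let $\mu$ be exact, and let $(\theta,v)$ be a covariant representation of an action $(B,\beta)$ on $K$. Suppose that for every finite set $\FF$ of self-adjoint contractions in $B$, every finite $\Xi\subset K$, and every $\epsilon>0$ there exist
\begin{enumerate}
\item a $\mu$-continuous covariant representation $(\rho,w)$ of some action $(C,\gamma)$ on a Hilbert space $L$,
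\item an isometry $V:K\to L$ with $Vv_s=w_sV$ for all $s\in G$, and
\item self-adjoint contractions $c_b$ in the weak closure of $\rho(C)$ with
\[
\|c_bV\xi-V\theta(b)\xi\|<\epsilon\qquad\text{for }b\in\FF,\ \xi\in\Xi.
\]
\end{enumerate}
Then $(\theta,v)$ is $\mu$-continuous.
\end{lem}

\begin{proof}
By Kaplansky's theorem we may assume that each $c_b$ is the image of a self-adjoint contraction in $C$. Direct the triples $i=(\FF,\Xi,\epsilon)$ in the usual way, and choose $C_i,\rho_i,w_i,V_i$ for each. For $p=(b,(c_i))\in B\oplus\prod_iC_i$ put
\[
T_i(p)=\rho_i(c_i)V_i-V_i\theta(b).
\]
Let $P_0$ be the set of all $p$ such that $\|T_i(p)\xi\|\to0$ and $\|T_i(p^*)\xi\|\to0$ for every $\xi\in K$. This is a $C^*$-algebra, invariant under the coordinatewise action of $G$. Since $\|T_i(p)\|\le2\|p\|$,
\begin{equation}\label{uniform}
\|T_i(p)\xi\|\to0\quad\text{uniformly on compact subsets of }P_0\times K.
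\end{equation}
Let $P$ consist of the elements of $P_0$ with norm-continuous orbit maps, and let $q:P\to B$ be the first coordinate.

We claim that $q$ is surjective. Every self-adjoint contraction $b\in B$ is the first coordinate of a self-adjoint $p=(b,(c_i))\in P_0$. For real $\phi\in C_c(G)$, the self-adjoint element $p'=(\phi*b,(\phi*c_i))$ has a norm-continuous orbit map, and by \eqref{uniform}
\[
\|T_i(p')\xi\|\le\int_G|\phi(s)|\,\|T_i(p)v_s^*\xi\|\,ds\to0.
\]
Thus $\phi*b\in q(P)$. So $q$ has dense range, proving the claim.

Now let $F\in C_c(G,P)$, with coordinates $F_i\in C_c(G,C_i)$. By \eqref{uniform} again,
\[
\|(\rho_i\times w_i)(F_i)V_i\xi-V_i(\theta\times v)(q\circ F)\xi\|
\le\int_G\|T_i(F(s))v_s\xi\|\,ds\to0.
\]
Hence $\|(\theta\times v)(q\circ F)\|\le\sup_i\|F_i\|_\mu\le\|F\|_\mu$. We obtain a representation of $P\rtimes_\mu G$ that kills $C_c(G,\ker q)$. By exactness it factors through $B\rtimes_\mu G$.
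\end{proof}

\subsection*{Admissible von Neumann algebras}

\begin{defn}
A $G$-von Neumann algebra $N$ is \emph{$\mu$-admissible} if a nondegenerate covariant representation $(\pi,u)$ of any action $(A,\alpha)$ is $\mu$-continuous whenever there is a normal unital equivariant homomorphism $N\to\pi(A)'$.
\end{defn}

\begin{ex}\label{Linfty}
$L^\infty(G)$ is $\mu$-admissible for every $\mu$. Indeed, such a homomorphism is nondegenerate on $C_0(G)$, so by the imprimitivity theorem $(\pi,u)$ is equivalent to a regular representation.
\end{ex}

\begin{prop}\label{commutant}
Let $\mu$ be exact and Morita compatible, and let $(\pi_0,u_0)$ be a nondegenerate $\mu$-continuous covariant representation of $(A_0,\alpha_0)$ on $H_0$. Then $N=\pi_0(A_0)'$ is $\mu$-admissible.
\end{prop}

\begin{proof}
Let $(\pi,u)$ be a covariant representation of $(A,\alpha)$ on $H$, and let $\iota:N\to\pi(A)'$ be a normal unital equivariant homomorphism. By (M2) it suffices to verify the hypotheses of Lemma~\ref{approx} for $(\theta,v)=(\pi\otimes\id,u\otimes\lambda)$.

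Since $\iota$ is normal, there are a set $J$ and an isometry $W:H\to H_0\otimes\ell^2(J)$ with $W\iota(x)=(x\otimes1)W$ for $x\in N$. Since $\iota$ is equivariant, each
\[
W_t=(u_0(t)\otimes1)Wu_t^*
\]
has the same property. Apply $W_t$ pointwise on $L^2(G,H)$, and tensor with the identity on $\ell^2(\mathbb N)$. This gives an isometry
\[
V:H\otimes\HH_G\to L:=H_0\otimes\ell^2(J)\otimes\HH_G
\]
that intertwines the representations of $N$, and intertwines $v$ with $w=u_0\otimes1\otimes\lambda$. For $b\in A\otimes\KK_G$ the operator $V\theta(b)V^*$ commutes with $N\otimes1\otimes1$, so it lies in $\pi_0(A_0)''\vnt\BB(\ell^2(J)\otimes\HH_G)$.

Given $\FF$ and $\Xi$, choose a nonempty countable $J_0\subset J$ such that the projection $e$ onto $H_0\otimes\ell^2(J_0)\otimes\HH_G$ fixes $V\xi$ and $V\theta(b)\xi$ for all $b\in\FF$, $\xi\in\Xi$. The algebra $C=A_0\otimes\KK(\ell^2(J_0)\otimes\HH_G)$ is equivariantly isomorphic to $A_0\otimes\KK_G$. Let $\rho$ be $\pi_0\otimes\id$ on $eL$ and zero on $(1-e)L$. Then $(\rho,w)$ is $\mu$-continuous by (M1). The operators $c_b=eV\theta(b)V^*e$ lie in the weak closure of $\rho(C)$, and $c_bV\xi=V\theta(b)\xi$.
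\end{proof}

We now remove normality. In spirit the next result is an equivariant form of Kirchberg's theorem on tensor products with $C^*(F)$ for a free group $F$ \cite{kir}, which is the tool used in \cite{ks}. We use Day's convexity argument in place of free groups, and this allows $G$ to be nondiscrete.

\begin{prop}\label{key}
Let $\mu$ be exact and let $(N,\gamma)$ be $\mu$-admissible. Let $(\pi,u)$ be a covariant representation of $(A,\alpha)$ on $H$ for which there is an equivariant ucp map $\psi:N_c\to\pi(A)'$. Then $(\pi\otimes\id,u\otimes\lambda)$ is $\mu$-continuous.

Consequently, if $\mu$ also satisfies \textup{(M2)} then $\mu_{N_c}\le\mu$.
\end{prop}

\begin{proof}
Put $B=A\otimes\KK_G$, $K=H\otimes\HH_G$, and $(\theta,v)=(\pi\otimes\id,u\otimes\lambda)$.

\emph{Step 1. There is a net of normal equivariant ucp maps $\Psi_i:N\to\BB(K)$ such that $\Psi_i(x)\to\psi(x)\otimes1$ weakly for all $x\in N_c$.}

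By Arveson's theorem $\psi$ extends to a ucp map $N\to\BB(H)$. Its compression by a finite-rank projection $e$ is a pointwise limit of normal ucp maps into $e\BB(H)e$ \cite[Corollary~1.6.3]{bo}. Adding a normal state times $1-e$, we get a net of normal ucp maps $\psi_i:N\to\BB(H)$ with $\psi_i(x)\to\psi(x)$ weakly for $x\in N_c$. Define ucp maps $\Psi_i:N\to\BB(L^2(G,H))$ by
\[
\ip{\Psi_i(x)\zeta}{\zeta'}
=\int_G\ip{\psi_i(\gamma_{t^{-1}}(x))u_t^*\zeta(t)}{u_t^*\zeta'(t)}\,dt
\qquad\text{for }\zeta,\zeta'\in C_c(G,H).
\]
As a functional of $x$, this is the integral of an element of $C_c(G,N_*)$, so $\Psi_i$ is normal. The substitution $t\mapsto st$ shows that $\Psi_i$ is equivariant for $\ad(u\otimes\lambda)$. For $x\in N_c$, the elements $\gamma_{t^{-1}}(x)$, $u_t^*\zeta(t)$, and $u_t^*\zeta'(t)$ stay in norm-compact sets as $t$ runs through the support of $\zeta$. So the integrand converges uniformly to $\ip{\psi(x)\zeta(t)}{\zeta'(t)}$. Now tensor with the identity on $\ell^2(\mathbb N)$.

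\emph{Step 2. Let $z$ be a unitary in $C^*(1,\theta(B))$, and let $\xi,\eta\in K$. Then}
\[
\omega_i:=(\omega_{z\xi,z\eta}-\omega_{\xi,\eta})\circ\Psi_i\to0\quad\text{\emph{weakly in} }N_*.
\]

For $x\in N_c$ we have $\omega_i(x)\to0$ by Step~1, because $z$ commutes with $\psi(x)\otimes1$. For any vectors $\zeta,\zeta'$, equivariance gives
\[
\omega_{\zeta,\zeta'}\circ\Psi_i\circ\gamma_s=\omega_{v_s^*\zeta,v_s^*\zeta'}\circ\Psi_i.
\]
Hence $\sup_i\|\omega_i\circ\gamma_s-\omega_i\|\to0$ as $s$ tends to the identity. Let $x\in N$ be arbitrary. Since the $\omega_i$ are normal, we can make $\sup_i|\omega_i(\phi*x)-\omega_i(x)|$ as small as we like by choosing a probability density $\phi\in C_c(G)$ supported near the identity. As $\phi*x\in N_c$, it follows that $\omega_i(x)\to0$.

\emph{Step 3. The hypotheses of Lemma~\textup{\ref{approx}} hold.}

Let $\FF,\Xi,\epsilon$ be given. For $b\in\FF$ choose a unitary $z_b\in C^*(1,\theta(b))$ with real part $\theta(b)$, and put $\Xi_b=\Xi\cup z_b^*\Xi$. Apply Step~2 and Mazur's theorem in a finite direct sum of copies of $N_*$. We get a convex combination $\Psi$ of the $\Psi_i$ such that
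\[
\sum_{b\in\FF}\ \sum_{\xi,\eta\in\Xi_b}
\|(\omega_{z_b\xi,z_b\eta}-\omega_{\xi,\eta})\circ\Psi\|<\epsilon^2.
\]
The map $\Psi$ is normal, equivariant, and ucp. Let $(\iota,w,V)$ be its covariant dilation. Lemma~\ref{vectors}, applied to $\iota(N)$ and the vectors $V\xi$ and $Vz_b\xi$, gives contractions $y_b\in\iota(N)'$ with
\[
\|y_bV\xi-Vz_b\xi\|<\epsilon\quad\text{and}\quad
\|y_b^*Vz_b\xi-V\xi\|<\epsilon\qquad\text{for }\xi\in\Xi_b.
\]
For $\xi\in\Xi$, use the first inequality at $\xi$ and the second at $z_b^*\xi$. Then $c_b=(y_b+y_b^*)/2$ satisfies $\|c_bV\xi-V\theta(b)\xi\|<\epsilon$.

Take $C=(\iota(N)')_c$ with the action $\ad w$, and let $\rho$ be the inclusion. The weak closure of $C$ is $\iota(N)'$, and $(\rho,w)$ is $\mu$-continuous because $N$ is $\mu$-admissible. This completes Step~3, so $(\theta,v)$ is $\mu$-continuous.

The last assertion follows from Lemma~\ref{criterion}.
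\end{proof}

\subsection*{The classification}

\begin{thm}\label{minimal}
Every exact crossed-product functor satisfying \textup{(M2)} dominates $\mu_{\cub}$. In particular $\EE=\mu_{\cub}$, so that for every action $(A,\alpha)$ we have
\[
A\rtimes_\EE G\subset(A\otimes\cub)\rtimes G.
\]
\end{thm}

\begin{proof}
The first statement is Proposition~\ref{key} for $N=L^\infty(G)$, which is admissible by Example~\ref{Linfty}. The second follows from Corollary~\ref{tensor exact}.
\end{proof}

\begin{thm}\label{classify}
A crossed-product functor $\mu$ is exact and Morita compatible if and only if $\mu=\mu_D$ for some unital $G$-algebra $D$.
\end{thm}

\begin{proof}
One direction is Corollary~\ref{tensor exact}. For the other, call an action \emph{small} if its algebra has a dense subset of cardinality at most $\max\{\aleph_0,|G|\}$. Let $A_0$ be the $c_0$-direct sum of a set of representatives for the isomorphism classes of small actions. Choose a faithful nondegenerate representation $\pi_0\times u_0$ of $A_0\rtimes_\mu G$, and put
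\[
D=(\pi_0(A_0)')_c.
\]
Propositions~\ref{commutant} and~\ref{key} give $\mu_D\le\mu$.

By Lemma~\ref{criterion}, $(\pi_0,u_0)$ is $\mu_D$-continuous. So the two norms agree for $A_0$. They then agree for every small action, since it is an equivariant retract of $A_0$.

Let $(A,\alpha)$ be arbitrary and let $F\in C_c(G,A)$. The small invariant subalgebras $A_k$ containing the range of $F$ form a directed family with union $A$. Therefore
\[
\|F\|_{A\rtimes_\mu G}\le\inf_k\|F\|_{A_k\rtimes_\mu G}
=\inf_k\|F\|_{A_k\rtimes_{\mu_D}G}=\|F\|_{A\rtimes_{\mu_D}G}.
\]
The last equality holds because maximal tensor products and full crossed products commute with direct limits.
\end{proof}

\begin{rem}
Tensor functors are correspondence functors \cite[Corollary~4.20]{bew}. So by Theorem~\ref{classify} every exact and Morita compatible functor is a correspondence functor. Theorem~\ref{minimal} then answers \cite[Question~9.4]{bew} affirmatively for all locally compact groups.
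\end{rem}

\section{Exact coaction functors}\label{coactions}

We use the terminology of \cite[Sections~3 and~4]{klq}. Let $A^m$ be the maximalization of a coaction $(A,\delta)$, and let $\Lambda:A^m\to A^n$ be its normalization. A coaction functor $\tau$ amounts to a choice of weakly invariant ideals $A^m_\tau\subset\ker\Lambda$ such that $\phi^m(A^m_\tau)\subset B^m_\tau$ for every morphism $\phi:A\to B$. Its value at $A$ is $A^\tau=A^m/A^m_\tau$. It is Morita compatible if, for each equivariant $A$--$B$ imprimitivity bimodule $X$, the ideals $A^m_\tau$ and $B^m_\tau$ correspond under the bimodule $X^m$ of \cite[Lemma~4.15]{klq}. Two coaction functors \emph{agree} on $(A,\delta)$ if they give the same ideal. We write $\tau\circ\cp$ for the crossed-product functor $B\mapsto(B\rtimes G)^\tau$.

The following passage from crossed products to coactions is the one used by Buss and Echterhoff \cite{be1,be2}. It should also be compared with \cite{klqD}. For a unital $G$-algebra $D$ and an action $(B,\beta)$, put
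\[
J_D(B)=\ker\bigl(B\rtimes G\to(B\omax D)\rtimes G\bigr).
\]
With $\KK=\KK(L^2(G))$, every coaction has a natural isomorphism
\[
\Phi:A\rtimes_\delta G\rtimes G\to A^m\otimes\KK.
\]
Define an ideal $A^m_D$ of $A^m$ by
\begin{equation}\label{ideal}
A^m_D\otimes\KK=\Phi\bigl(J_D(A\rtimes_\delta G)\bigr).
\end{equation}

\begin{prop}\label{sigma}
The ideals $A^m_D$ define an exact and Morita compatible coaction functor $\sigma_D$, and $\sigma_D\circ\cp=\mu_D$.
\end{prop}

\begin{proof}
The ideal $J_D(B)$ is the kernel of a morphism of dual coactions, so it is weakly invariant. The map $\Phi$ carries the double dual coaction to one that is exterior equivalent to $\delta^m\otimes_*\id$ \cite[Lemma~3.6]{ekq}. Exterior equivalent coactions have the same weakly invariant ideals, so $A^m_D$ is weakly invariant. Also, $J_D(A\rtimes_\delta G)$ lies in the kernel of the regular representation, which $\Phi$ carries onto $\ker\Lambda\otimes\KK$. Naturality of $\Phi$ and functoriality of $\mu_D$ give $\phi^m(A^m_D)\subset B^m_D$. Thus $\sigma_D$ is a coaction functor.

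By construction $A^{\sigma_D}\otimes\KK$ is naturally isomorphic to $(A\rtimes_\delta G)\rtimes_{\mu_D}G$. Crossed products by coactions preserve short exact sequences (a theorem of Nilsen, see \cite[Section~3]{klq}), and so does $\mu_D$. A sequence is exact if its tensor product with $\KK$ is. Hence $\sigma_D$ is exact.

Let $X$ be an $(A,\delta)$--$(B,\epsilon)$ imprimitivity bimodule, and put $Y=X\rtimes G$. The definition of $X^m$ gives $X^m\otimes\KK\cong Y\rtimes G$, compatibly with the maps $\Phi$. The two coefficient maps of the bimodule homomorphism $Y\rtimes G\to(Y\omax D)\rtimes G$ have kernels $J_D(A\rtimes_\delta G)$ and $J_D(B\rtimes_\epsilon G)$. These ideals therefore correspond under $Y\rtimes G$ \cite[Lemma~1.20]{ekqr}. Hence $A^m_D$ and $B^m_D$ correspond under $X^m$.

Finally, let $A=B\rtimes_\beta G$ with the dual coaction, so that $A^m=A$. Let $\iota:B\to B\omax D$ be the inclusion. Dual coactions are maximal and $\Phi$ is natural, so
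\[
\Phi^{-1}(J_D(B)\otimes\KK)=\ker(\iota\rtimes G\rtimes G\rtimes G).
\]
Imai-Takai duality identifies $\iota\rtimes G\rtimes G$ equivariantly with the inclusion $B\otimes\KK\to(B\otimes\KK)\omax D$. So the kernel on the right is $J_D(A\rtimes G)$, and $A^m_D=J_D(B)$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a locally compact group.
\begin{enumerate}
\item Every exact and Morita compatible coaction functor agrees with some $\sigma_D$ on all maximal coactions.
\item Every exact and Morita compatible crossed-product functor is of the form $\tau\circ\cp$ for an exact and Morita compatible coaction functor $\tau$.
\item $\tau_{\min}$ agrees with $\sigma_{\cub}$ on all maximal coactions, and $\tau_{\min}\circ\cp=\EE$.
\item If $\tau$ is any coaction functor for which $\tau\circ\cp$ is exact, then $\tau\circ\cp\ge\EE$. In particular, the smallest exact coaction functor \textup(see \cite{klq2}\textup) agrees with $\tau_{\min}$ on dual coactions.
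\end{enumerate}
\end{thm}

\begin{proof}
A maximal coaction is Morita equivalent to its double dual. So two Morita compatible coaction functors with the same composition with $\cp$ agree on all maximal coactions. Moreover, $\tau\circ\cp$ inherits exactness and Morita compatibility from $\tau$ \cite[Proposition~4.24]{klq}. Now (1) and (2) follow from Theorem~\ref{classify} and Proposition~\ref{sigma}.

For (3), minimality of $\EE$ and of $\tau_{\min}$, together with Theorem~\ref{minimal}, give
\[
\EE\le\tau_{\min}\circ\cp\le\sigma_{\cub}\circ\cp=\EE.
\]

For (4), by Theorem~\ref{minimal} it suffices to check that $\tau\circ\cp$ satisfies (M2). The isomorphism \eqref{untwist} carries the dual coaction to $\widehat\alpha\otimes_*\id$. If $e\in\KK_G$ is a rank-one projection, then $x\mapsto x\otimes e$ is a morphism from $\widehat\alpha$ to $\widehat\alpha\otimes_*\id$. It therefore maps $(A\rtimes G)^m_\tau$ into $((A\rtimes G)\otimes\KK_G)^m_\tau$. If $(\pi\times u)\otimes\id$ kills the second ideal, then $\pi\times u$ kills the first, and this is (M2). The last statement follows from (3), since the smallest exact coaction functor is at most $\tau_{\min}$.
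\end{proof}

Part (3) answers \cite[Question~4.25(1)]{klq}. Part (2) answers \cite[Question~4.25(2)]{klq} for exact and Morita compatible functors.

\section{Large ideals}\label{large}

Let $E$ be a \emph{large ideal} of $B(G)$, that is, a nonzero $G$-invariant weak* closed ideal. Two coaction functors, $\tau_E$ and $E$-ization, are attached to $E$ in \cite[Section~6]{klq}. They have the same composition with $\cp$, which we denote by $\nu_E$. It is Morita compatible \cite[Propositions~6.10 and~4.24]{klq}, and $\C\rtimes_{\nu_E}G=C^*(G)/{}^\perp E$. If $w$ is any representation of $G$ whose kernel in $C^*(G)$ is ${}^\perp E$, then
\begin{equation}\label{E norm}
\|F\|_{\nu_E}=\sup\bigl\|(\pi\otimes1)\times(u\otimes w)(F)\bigr\|,
\end{equation}
where the supremum is over all nondegenerate covariant representations $(\pi,u)$.

Let $E_0$ be the annihilator of the kernel of $C^*(G)\to\cub\rtimes G$. By Theorem~\ref{main} this is the large ideal attached to $\tau_{\min}$ in \cite[Question~6.22]{klq}.

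\begin{lem}\label{below}
Let $A\subset B$ be a unital inclusion of unital $G$-algebras. Then $\|F\|_{\nu_{E_0}}\le\|F\|_{B\rtimes G}$ for all $F\in C_c(G,A)$.
\end{lem}

\begin{proof}
Let $\kappa\times w$ be a faithful nondegenerate representation of $\cub\rtimes G$ on $H_0$. We may use $w$ in \eqref{E norm} for $E_0$. Let $(\pi,u)$ be a nondegenerate covariant representation of $A$ on $H$, and extend $\pi$ to a ucp map $\psi:B\to\BB(H)$. Writing $\beta$ for the action on $B$, put
\[
k_{b,\xi,\eta}(t)=\ip{\psi(\beta_{t^{-1}}(b))u_t^*\xi}{u_t^*\eta}
\qquad\text{for }b\in B,\ \xi,\eta\in H.
\]
The left translate of $k_{b,\xi,\eta}$ by $s$ is $k_{\beta_s(b),u_s\xi,u_s\eta}$. In particular $k_{b,\xi,\eta}\in\cub$. Define
\[
\ip{\Psi(b)(\xi\otimes\zeta)}{\eta\otimes\zeta'}=\ip{\kappa(k_{b,\xi,\eta})\zeta}{\zeta'}.
\]
When $\xi,\eta$ are restricted to an $n$-dimensional subspace, this is a ucp map $B\to M_n(\cub)$ followed by $\id\otimes\kappa$. Hence the formula defines a ucp map $\Psi:B\to\BB(H\otimes H_0)$. The formula for translates shows that $\Psi$ is equivariant for $\ad(u\otimes w)$. For $a\in A$ the function $k_{a,\xi,\eta}$ is the constant $\ip{\pi(a)\xi}{\eta}$, so $\Psi$ extends $\pi\otimes1$. Now apply Lemma~\ref{extend}.
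\end{proof}

We will use the following theorem of Bearden and Crann \cite[Theorem~3.6]{bc}, due to Anantharaman-Delaroche for discrete groups. Let $(M,\gamma)$ be an abelian $G$-von Neumann algebra with an equivariant conditional expectation $L^\infty(G)\vnt M\to M$. Then there is a net $(\xi_i)$ in $C_c(G,M_c)$ such that the functions
\begin{equation}\label{reiter}
h_i(s)=\int_G\xi_i(t)^*\gamma_s(\xi_i(s^{-1}t))\,dt
\end{equation}
are at most $1$ at the identity and converge to $1$ weak*, uniformly on compact sets.

\begin{prop}\label{injective}
Suppose that $\|F\|_\EE\le\|F\|_{B\rtimes G}$ whenever $A\subset B$ is a unital inclusion of unital $G$-algebras and $F\in C_c(G,A)$. Then $G$ is exact.
\end{prop}

\begin{proof}
We show that $\EE$ is the reduced functor. Let $(A,\alpha)$ be any action, and represent $(A\otimes\cub)\rtimes G$ faithfully and nondegenerately on $H$. By Theorem~\ref{minimal} this gives a faithful representation $\pi\times u$ of $A\rtimes_\EE G$. The image of $\cub$ generates an abelian $G$-von Neumann algebra $M\subset\pi(A)'$.

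The standard representation of $M$ on $L^2(M)$ is covariant \cite{haa}, and there the commutant of $M_c$ is $M$. By Lemma~\ref{criterion}, this covariant representation of $M_c$ is $\EE$-continuous. Put $B=(L^\infty(G)\vnt M)_c$. By the hypothesis and Lemma~\ref{extend}, the inclusion of $M_c$ extends to an equivariant ucp map $P:B\to\BB(L^2(M))$. Since $B$ is commutative and $M_c$ lies in the multiplicative domain of $P$, we have $P(B)\subset M_c'=M$.

Let $(\phi_j)$ be an approximate identity of probability densities in $C_c(G)$. Let $Q$ be a point-weak* cluster point of the maps $x\mapsto P(\phi_j*x)$ on $L^\infty(G)\vnt M$. Then
\[
\phi*Q(x)=P(\phi*x)\qquad\text{for all }\phi\in C_c(G).
\]
Elements of $M$ are determined by their convolutions with all $\phi$. So this identity shows that $Q$ fixes $M$, and, applied to right translates of $\phi$, that $Q$ is equivariant. Thus we have a net $(\xi_i)$ as in \eqref{reiter}.

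Define contractions $V_i:H\to L^2(G,H)$ by $(V_i\eta)(t)=\xi_i(t)\eta$. For $F\in C_c(G,A)$,
\[
V_i^*\bigl((\pi\otimes1)\times(u\otimes\lambda)\bigr)(F)V_i
=\int_G\pi(F(s))h_i(s)u_s\,ds\to\pi\times u(F)
\]
weakly. Since $(\pi\otimes1,u\otimes\lambda)$ is equivalent to a regular representation, $\|F\|_\EE$ is at most the reduced norm of $F$.
\end{proof}

\begin{thm}\label{large thm}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is exact.
\item $\tau_{\min}$ is $\tau_E$ or $E$-ization for some large ideal $E$.
\item $\EE=\nu_E$ for some large ideal $E$.
\item $\nu_E$ is exact for some large ideal $E\subset E_0$.
\item Some exact crossed-product functor takes injective morphisms to injective morphisms.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The reduced functor gives (5). Since $A^n\otimes\KK$ is naturally isomorphic to $A\rtimes_\delta G\rtimes_rG$, normalization is exact. It is the smallest coaction functor, and it is both $\tau_E$ and $E$-ization for $E=B_r(G)$, so it is Morita compatible. Thus (2) holds.

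(2) implies (3) by Theorem~\ref{main}. If (3) holds, comparing group algebras gives $E=E_0$, and hence (4).

If (4) holds then $\EE\le\nu_E\le\nu_{E_0}$. So (1) follows from Lemma~\ref{below} and Proposition~\ref{injective}.

Finally, a functor $\mu$ as in (5) is a correspondence functor \cite[Theorem~4.9]{bew}, hence Morita compatible. For $A\subset B$ and $F\in C_c(G,A)$ we get
\[
\|F\|_\EE\le\|F\|_{A\rtimes_\mu G}=\|F\|_{B\rtimes_\mu G}\le\|F\|_{B\rtimes G},
\]
and Proposition~\ref{injective} gives (1).
\end{proof}

\begin{rem}
Condition (5) shows that the maximal injective functor of \cite{bewinj} equals $\EE$ only for exact groups. The comparison of these two functors was left open in \cite{ks}.
\end{rem}

\section{The group algebra}\label{group}

For a discrete group $G$, Theorem~\ref{minimal} identifies $C^*_\EE(G)$ with the closure of the group ring in $\ell^\infty(G)\rtimes G$. Fu, Li, and Zhang \cite{flz} have shown that this crossed product differs from the reduced one for every countable nonexact group. For Osajda's groups this was shown earlier in \cite{bewinj}. What we need is an element of the \emph{group ring} that detects the difference.

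Two of our ingredients come from elsewhere. Signed distance kernels on graphs of large girth are used in \cite{flz} to bound maximal norms from below. Abelian normal subgroups are used in \cite{yu} to encode operators on expanders in reduced group algebras; see also \cite{oai}, and \cite{dd} for wreath products. To apply these ideas to a full shift we need a spectral bound for \emph{all} subgraphs of small degree at once. This is part (2) of the next proposition, which is proved in Appendix~\ref{cancel}.

The Cayley graph of $(\Gamma,S)$ has edge set $\Gamma\times S$, where $(x,s)$ joins $x$ to $xs$. For a set $Z$ of edges, $A_Z$ denotes the adjacency operator of $Z$ on $\ell^2(\Gamma)$.

\begin{prop}\label{cayley}
There is a group $\Gamma$ with a finite generating set $S$ whose Cayley graph has no loops or multiple edges and satisfies the following:
\begin{enumerate}
\item It contains isometrically embedded finite connected $38$-regular graphs $R_n$ whose girths tend to infinity.
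\item If $Z$ is a set of edges in which every vertex has degree at most $38$, then $A_Z\ge-(19+3\sqrt{37})$.
\end{enumerate}
\end{prop}

Note that $19+3\sqrt{37}<38$.

\begin{thm}\label{example}
Let $\Gamma$ and $S$ be as above, and let $G$ be the finitely generated group $(\Z/2)^S\wr\Gamma$. Then the canonical surjection $C^*_\EE(G)\to C^*_r(G)$ is not injective.
\end{thm}

\begin{proof}
Write $G=L\rtimes\Gamma$ with $L=\bigoplus_{\Gamma\times S}\Z/2$. Identify the dual group of $L$ with the space $\Omega$ of all sets of edges, on which $\Gamma$ acts by left translation. Then $C^*_r(G)=C(\Omega)\rtimes_r\Gamma$. For $\omega\in\Omega$ define a representation $\Pi_\omega$ on $\ell^2(\Gamma)$ by
\[
(\Pi_\omega(f)\xi)(x)=f(x^{-1}\omega)\xi(x),\qquad(\Pi_\omega(h)\xi)(x)=\xi(xh)
\]
for $f\in C(\Omega)$ and $h\in\Gamma$. These are the regular representations induced from the points of $\Omega$, so their direct sum is faithful on $C^*_r(G)$.

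Let $Z(\omega)$ consist of the edges of $\omega$ both of whose endpoints have degree at most $38$ in $\omega$. Let $f_s$ be the characteristic function of $\{\omega:(1,s)\in Z(\omega)\}$. It depends on finitely many coordinates, so it lies in the group ring of $L$. Put
\[
a=\sum_{s\in S}(f_ss+s^{-1}f_s)\in\C[G].
\]
Then $a=a^*$ and $\Pi_\omega(a)=A_{Z(\omega)}$. By Proposition~\ref{cayley}(2),
\begin{equation}\label{lower}
a\ge-(19+3\sqrt{37})\quad\text{in }C^*_r(G).
\end{equation}

Let $G$ act on $D=\ell^\infty(\Gamma)$ through right translation by $\Gamma$, and let $\mathcal A$ be the algebraic crossed product of $D$ by $G$. Each $\Pi_\omega$ extends to $\mathcal A$, with $D$ acting by multiplication. For fixed $b\in\mathcal A$, the norm and the propagation of $\Pi_\omega(b)$ are bounded independently of $\omega$. Let $\omega_n$ be the edge set of $R_n$, and put
\[
\varphi_n(b)=\frac1{|R_n|}\sum_{x,y\in R_n}(-1)^{\dist(x,y)}\,\Pi_{\omega_n}(b)_{x,y},
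\]
where $x,y$ run over vertices. The sequence $(\varphi_n(b))$ is bounded. Also $\varphi_n(1)=1$, and $\varphi_n(a)=-38$ because $Z(\omega_n)=\omega_n$.

We claim that $\varphi_n(b^*b)\ge0$ for large $n$. Suppose that $T=\Pi_{\omega_n}(b)$ has propagation at most $r$ and that the girth of $R_n$ exceeds $6r$. For each $z\in\Gamma$ within distance $r$ of $R_n$, choose $x_z\in R_n$ with $\dist(z,x_z)\le r$. Let $x,y\in R_n$ also be within $r$ of $z$. As $R_n$ is isometrically embedded, it contains a closed walk of length
\[
\dist(x,y)+\dist(y,x_z)+\dist(x_z,x)\le6r.
\]
A closed walk shorter than the girth has even length. Therefore
\[
\varphi_n(b^*b)=\frac1{|R_n|}\sum_z\Bigl|\sum_{x\in R_n}(-1)^{\dist(x,x_z)}T_{z,x}\Bigr|^2\ge0,
\]
proving the claim.

The limit of $(\varphi_n)$ along a free ultrafilter is thus a positive unital functional on $\mathcal A$. Since $\mathcal A$ is spanned by unitaries, it extends to a state of $D\rtimes G$. Its restriction is a state of $\C\rtimes_{\mu_D}G$ with value $-38$ at $a$.

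Averaging over cosets with an invariant mean on $L$ gives an equivariant ucp map $\ell^\infty(G)\to\ell^\infty(G/L)$. Inversion in $\Gamma$ identifies $\ell^\infty(G/L)$ equivariantly with $D$. So $\mu_D\le\mu_{\ell^\infty(G)}=\EE$, by Lemma~\ref{criterion} and Theorem~\ref{minimal}. Hence $C^*_\EE(G)$ has a state with value $-38$ at $a$. By \eqref{lower}, this state does not factor through $C^*_r(G)$.
\end{proof}

\begin{cor}
For the group $G$ of Theorem~\textup{\ref{example}}, the smallest exact crossed-product functor is not Morita compatible, and is not of the form $\tau\circ\cp$ for any coaction functor $\tau$.
\end{cor}

\begin{proof}
The group algebra of this functor is $C^*_r(G)$ \cite[Section~2]{bewmin}. One can also see this directly. The nondegenerate covariant representations $(\pi,u)$ with $u$ weakly contained in $\lambda$ define a crossed-product functor (a Brown-Guentner functor) with group algebra $C^*_r(G)$. It is exact by the argument of Corollary~\ref{tensor exact}, because the condition depends only upon $u$.

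By Theorem~\ref{example}, the smallest exact functor therefore does not dominate $\EE$. Now apply Theorems~\ref{minimal} and~\ref{main}(4).
\end{proof}

\begin{rem}
For discrete groups, the group algebra $C^*_{\mathrm{inj}}(G)$ of \cite{bewinj} is also the closure of the group ring in $\ell^\infty(G)\rtimes G$. So Theorem~\ref{example} gives a group with $C^*_{\mathrm{inj}}(G)\ne C^*_r(G)$ as well.
\end{rem}

\begin{q}
Can the map $C^*_\EE(G)\to C^*_r(G)$ fail to induce an isomorphism in $K$-theory? The argument above does not decide this.
\end{q}

\begin{q}
The identity functor is exact and Morita compatible, so $\tau_{\min}$ fixes normal coactions. Theorem~\ref{main} determines $\tau_{\min}$ on maximal coactions. What is it on the remaining ones? In particular, is it the greatest lower bound of $\sigma_{\cub}$ and the identity functor?
\end{q}

\appendix

\section{Small cancellation lemmas}\label{cancel}

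Put $d=38$. The Ramanujan graphs $X^{37,q}$ of \cite{lps}, for large primes $q\equiv1\pmod{148}$, are finite, connected, $d$-regular, and not bipartite. Their girths tend to infinity, and their diameters are at most a constant times their girths. Choose a sequence $X_n$ of them with girths $g_n\ge24$ such that $\lfloor g_n/12\rfloor$ is strictly increasing. The Ramanujan property gives
\begin{equation}\label{ramanujan}
-2\sqrt{d-1}\le A_{X_n}\le d.
\end{equation}
By Osajda's theorem \cite[Theorem~2.7]{osa}, the graph $\bigsqcup_nX_n$ has a reduced labelling by a finite set $S$ with the following property:
\begin{itemize}
\item[(SC)] the label of a nonbacktracking path of length at least $g_n/12$ in $X_n$ is not the label of any other path in $\bigsqcup_kX_k$.
\end{itemize}
Let $\Gamma$ be the group generated by $S$ with the labels of closed paths as relations. Every label-preserving map from $X_n$ to the Cayley graph of $(\Gamma,S)$ is an isometric embedding \cite{oll,osa}. We call its image a \emph{relator of type $n$}.

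We need the following standard form of Greendlinger's lemma.

\begin{lem}\label{green}
Let $c$ be an embedded cycle in the Cayley graph that does not lie in a relator. Then $c$ has two subpaths with no common edge, each of which makes up more than three quarters of an embedded cycle in some relator.
\end{lem}

\begin{proof}
We use the graphical van Kampen lemma \cite[Section~2]{gru}. It says that $c$ bounds a diagram whose faces are labelled by simple closed paths of the $X_n$, and in which the label of each interior arc occurs on two different paths of $\bigsqcup_kX_k$. By (SC), each interior arc is shorter than $1/12$ of the boundary of any adjacent face. The diagram is a disc, since $c$ is embedded. It has more than one face, since $c$ lies in no relator. The curvature formula \cite[Theorem~V.4.3]{ls} then gives two faces each bounded by one exterior arc and at most three interior arcs. Take these two exterior arcs.
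\end{proof}

In particular, the Cayley graph has no loops or multiple edges.

\begin{lem}\label{tree}
The edges of the Cayley graph can be partitioned into a spanning tree $T$ and a family of pairwise vertex-disjoint graphs $Y_R$, indexed by the relators, with $Y_R\subset R$.
\end{lem}

\begin{proof}
Choose a spanning tree $T$ in which the path $[1,x]$ from $1$ to each vertex $x$ is a geodesic of the Cayley graph. Say that a relator of type $n$ \emph{owns} $x$ if it contains a terminal segment of $[1,x]$ of length at least $g_n/12$.

A vertex has at most one owner. Indeed, two owners of types $n\le k$ share a geodesic of length at least $g_n/12$. By (SC), we have $n=k$ and the two preimages of this geodesic in $X_n$ coincide. Two label-preserving maps of $X_n$ that agree at a vertex are equal.

We claim that every edge $e\notin T$ lies in a relator that owns both of its endpoints $x,y$. Let $o$ be the last common vertex of $[1,x]$ and $[1,y]$. Then $[o,x]$, $e$, and $[o,y]$ form an embedded cycle $c$.

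First suppose that $c$ lies in a relator of type $n$. The lengths of $[o,x]$ and $[o,y]$ differ by at most $1$, so both are at least $g_n/2-1\ge g_n/12$, as required.

Otherwise, one of the two subpaths in Lemma~\ref{green}, say $P$, does not have $o$ as an interior vertex. It lies on an embedded cycle of some length $\ell\ge g_n$ in a relator $R$ of type $n$, and its length exceeds $3\ell/4$. The parts of $P$ in $[o,x]$ and in $[o,y]$ are geodesics, so each has length at most $\ell/2$. Hence $P$ contains $e$, and these two parts are terminal segments of length greater than $\ell/4-1\ge g_n/12$. Thus $R$ owns $x$ and $y$, proving the claim.

Let $Y_R$ consist of the edges outside $T$ whose endpoints are owned by $R$. The claim and the uniqueness of owners give the result.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{cayley}}]
For (1), take one relator of each type. For (2), Lemma~\ref{tree} gives
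\[
A_Z=A_{Z\cap T}+\bigoplus_RA_{Z\cap Y_R}.
\]
Each component of the forest $Z\cap T$ embeds in the $d$-regular tree, so $\|A_{Z\cap T}\|\le2\sqrt{d-1}$.

Now let $Y$ be any set of edges of $X_n$, and let $\xi$ be a real unit vector. Summing over edges and using \eqref{ramanujan},
\begin{align*}
-\ip{A_Y\xi}{\xi}
&=-2\sum_{\{x,y\}\in Y}\xi(x)\xi(y)
\le\sum_{\{x,y\}\in X_n}\bigl(|\xi(x)\xi(y)|-\xi(x)\xi(y)\bigr)\\
&=\tfrac12\ip{A_{X_n}|\xi|}{|\xi|}-\tfrac12\ip{A_{X_n}\xi}{\xi}
\le\tfrac d2+\sqrt{d-1}.
\end{align*}
Therefore $A_Z\ge-(d/2+3\sqrt{d-1})=-(19+3\sqrt{37})$.
\end{proof}

\end{document}
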